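\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\newcommand\goes[1]{\overset{#1}{\rightsquigarrow}}
\newcommand\gob{\goes{0,b}}
\newcommand\ov{\overline}

\begin{document}

\title{Rewriting without increasing length in Artin--Tits groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godelle and Rees proved a conjecture of Dehornoy for Artin--Tits groups of sufficiently large type: a word that represents the identity can be emptied by free reduction and by finitely many rules derived from the braid relations. Some of those rules make words longer. We prove that they can be discarded. It is enough to reduce freely and to replace one half of a defining relator by the other half. We also determine all Artin--Tits groups for which this is true: they are those with no three generators whose labels are $2,p,q$ with $3\leq p,q<\infty$. In every other Artin--Tits group, no finite set of rules on the standard generators solves the word problem without increasing length.
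\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a finite set, and give each pair of distinct elements $s,t$ of $S$ a label $m_{s,t}=m_{t,s}$ in $\{2,3,\ldots\}\cup\{\infty\}$. Write $[s,t,j\rangle$ for the word $sts\cdots$ of length~$j$. The \emph{Artin--Tits group} $A_S$ is defined by the presentation $(S,R)$, where $R$ consists of the relations
$$[s,t,m_{s,t}\rangle=[t,s,m_{s,t}\rangle\qquad (m_{s,t}<\infty).$$
Its \emph{Coxeter graph} $\Gamma$ has vertex set $S$, with an edge labelled $m_{s,t}$ between $s$ and $t$ whenever $m_{s,t}\neq 2$. The presentation is of \emph{large type} if no label equals $2$. It is \emph{sufficiently large} if $m_{s,r}=2$ and $3\leq m_{s,t}<\infty$ together imply $m_{t,r}=\infty$. Words are written over $S\cup S^{-1}$. We denote the length of a word $w$ by $|w|$, its image in $A_S$ by $\ov w$, and the empty word by $\varepsilon$.

In a Coxeter group \cite{Tits}, and in a right-angled Artin--Tits group \cite{Ser}, every word that represents $1$ can be emptied by a \emph{finite} set of rules that \emph{never increase length}. For wider classes of Artin--Tits groups, earlier work keeps one of these two features and gives up the other.

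Holt and Rees \cite{HoR,HoR2} keep control of length. They solve the word problem in large and sufficiently large type with free reduction and an infinite family of length preserving rules. Their method has been extended to groups with no label $3$ \cite{BCM}, and to groups with no subdiagram of type $A_3$ or $B_3$ \cite{BCHMR}. Dehornoy and Godelle \cite{Deh,DeG} keep finiteness, by means of the following transformations.

\begin{defi}
The \emph{special transformations} of words are the following, where $u_1u_2=v_1v_2$ is a relation of $R$, read in either direction.\\
- \emph{Type $0$}: delete a factor $ss^{-1}$ or $s^{-1}s$, with $s\in S$.\\
- \emph{Type $1$}: replace a factor $u_1u_2$ by $v_1v_2$, or a factor $(u_1u_2)^{-1}$ by $(v_1v_2)^{-1}$.\\
- \emph{Type $2$}: replace a factor $v_1^{-1}u_1$ by $v_2u_2^{-1}$, provided that $u_1,v_1$ are non-empty, or a factor $v_2u_2^{-1}$ by $v_1^{-1}u_1$, provided that $u_2,v_2$ are non-empty.
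\end{defi}

We write $w\goes{X}w'$ if transformations whose types belong to $X$ lead from $w$ to $w'$. A presentation has \emph{Property~$H$} if $\ov w=1$ implies $w\goes{0,1,2}\varepsilon$. Dehornoy conjectured that all Artin--Tits presentations have this property. It is proved for type FC in \cite{DeG}, and the main theorem of Godelle and Rees \cite{GoR} establishes it for all sufficiently large presentations.

A transformation of type $2$ may lengthen a word, so Property~$H$ gives no algorithm by itself. The derivations of \cite{GoR} do use such transformations, in order to simulate the rules of Holt and Rees. Dehornoy, Holt and Rees \cite{DHR} later recovered an algorithm in sufficiently large type, by bounding the padding needed for multifraction reduction. On the negative side, Vernitski \cite{Ver} has exhibited trivial braids that cannot be untangled by elementary moves unless the number of crossings is allowed to grow. The word problem has recently been shown to be decidable in all Artin--Tits groups, by categorical methods \cite{OAI}. What concerns us here is whether it has a solution of the kind found by Tits.

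\begin{defi}
A special transformation is \emph{balanced}, or of \emph{type $b$}, if it is of type $1$ or $2$ and preserves length. Thus it replaces one half of a cyclically written defining relator by the other half.
\end{defi}

\begin{exam}
If $m_{s,t}=3$, then $sts\to tst$, $sts^{-1}\to t^{-1}st$ and $st^{-1}s^{-1}\to t^{-1}s^{-1}t$ are balanced. The type~$2$ transformation $s^{-1}t\to tst^{-1}s^{-1}$ is not.
\end{exam}

Our first result strengthens the theorem of Godelle and Rees.

\begin{theo}\label{TH1}
Let $(S,R)$ be a sufficiently large Artin--Tits presentation. Then, for every word $w$,
$$w\gob\varepsilon\iff\ov w=1.$$
\end{theo}

Only finitely many words can be reached from $w$ in this way, so the theorem solves the word problem directly.

We can say exactly how far the statement extends. Call a presentation \emph{locally large} if it has no three generators $s,t,r$ such that
\begin{equation}\label{triple}
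m_{s,r}=2,\qquad 3\leq m_{s,t}<\infty,\qquad 3\leq m_{t,r}<\infty .
\end{equation}
Equivalently, every connected full subgraph of $\Gamma$ with no label $\infty$ is of large type. Sufficiently large presentations are locally large, and so are their direct products. By a \emph{non-increasing rule} we mean any rule $x\to y$, where $x,y$ are words with $\ov x=\ov y$ and $|y|\leq|x|$. It is applied by replacing a factor $x$ of a word by $y$.

\begin{theo}\label{TH2}
For an Artin--Tits presentation $(S,R)$, the following are equivalent.
\begin{enumerate}
\item The presentation is locally large.
\item Every word $w$ with $\ov w=1$ satisfies $w\gob\varepsilon$.
\item There is a finite set of non-increasing rules that transforms every word $w$ with $\ov w=1$ into $\varepsilon$.
\end{enumerate}
\end{theo}

To prove that (1) implies (2) we need a relative statement, which also decides membership in a product of two standard parabolic subgroups. For $U\subseteq S$, let $A_U$ be the subgroup generated by $U$. A \emph{word over $U$} is a word in the letters of $U\cup U^{-1}$.

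\begin{theo}\label{TH3}
Let $(S,R)$ be locally large, and let $U,V\subseteq S$. If $\ov w\in A_UA_V$, then $w\gob uv$ for some word $u$ over $U$ and some word $v$ over $V$.
\end{theo}

We do not settle Dehornoy's conjecture. Property~$H$ itself is already known for locally large presentations, by the second theorem of \cite{GoR}. What is new for them is that no lengthening is needed. Theorem~\ref{TH2} shows that for every other presentation some lengthening is unavoidable.

The proofs in \cite{HoR,GoR} bring every word to a geodesic. That cannot be done with balanced transformations (see Example~\ref{ex:stuck}), so we argue differently. We use the infinite presentation by all two-generator relators introduced by Appel and Schupp \cite{ApS,App}. Small cancellation theory provides a boundary region with at most three interior edges, but such a region cannot always be removed without lengthening the word. It can be removed if it has at most two interior edges, or three of which the middle one carries a single letter. The main point is that a region of this kind always exists. The passage from large type to the general case, through a relative property that is stable under amalgamation, follows the strategy of \cite{DeG,GoR}.

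Section~\ref{sec:large} proves Theorem~\ref{TH3} in large type. Dihedral groups are treated in Section~\ref{sec:dihedral}, a lemma on planar complexes is proved in Section~\ref{sec:planar}, and the two are combined in Section~\ref{sec:pictures}. Section~\ref{sec:amalg} deals with direct and amalgamated products. Section~\ref{sec:rigid} constructs the words that defeat all finite systems of rules, and Section~\ref{sec:final} deduces the three theorems.

\section{Artin--Tits groups of large type}\label{sec:large}

\subsection{Preliminaries}

The \emph{name} of the letters $s$ and $s^{-1}$ is $s$. A word is \emph{signed} if it is positive or negative (possibly empty), and \emph{unsigned} otherwise. It is \emph{alternating} if it uses at most two names and consecutive letters have different names; the signs are arbitrary.

A \emph{half relator} is an alternating word in $s,t$ of length $m=m_{s,t}<\infty$ with at most one change of sign. Suppose that the half relator $h$ consists of $i\geq1$ letters of sign $\eta$ followed by $m-i$ letters of sign $-\eta$. Let $h^*$ be the half relator in $s,t$ that begins with the other name and consists of $m-i$ letters of sign $-\eta$ followed by $i$ letters of sign $\eta$. The balanced transformations are exactly the replacements $h\to h^*$.

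Two consequences will be used often. Transformations of types $0$ and $b$ never introduce a new name. They are also preserved by the operation that changes the sign of every letter, and this operation induces an automorphism of $A_S$.

By a theorem of van der Lek \cite{VdL}, for each $T\subseteq S$ the subgroup $A_T$ is the Artin--Tits group defined by the labels on $T$.

\begin{defi}
An Artin--Tits presentation $(S,R)$ has \emph{Property~$D$} if, for all $U,V\subseteq S$ and every word $w$ with $\ov w\in A_UA_V$, there are words $u$ over $U$ and $v$ over $V$ such that $w\gob uv$.
\end{defi}

The case $U=V=\emptyset$ says that every word representing $1$ can be emptied.

\subsection{Dihedral Artin--Tits groups}\label{sec:dihedral}

In this section $S=\{s,t\}$ and $3\leq m=m_{s,t}<\infty$. Let $\Delta$ be the element represented by $[s,t,m\rangle$. We use two classical facts \cite{BrS}. First, positive words that represent the same element are related by transformations of type $1$. Second, there is a permutation $\delta$ of $S$ such that $\Delta\ov w=\ov{\delta(w)}\Delta$ for all words $w$.

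A freely reduced word factorizes uniquely as $u_1\cdots u_n$, where the $u_i$ are its maximal signed alternating factors. We call them its \emph{pieces}; this is the $\star$-decomposition of \cite{GoR}. The word is \emph{plain} if all its pieces have length less than $m$.

Let $u$ be a signed alternating word with $0<|u|<m$. If $u$ is positive, its \emph{weight} is $|u|$, its \emph{entry} is its first letter, and its \emph{exit} is its last letter. If $u$ is negative, its weight is $m-|u|$, its entry is the generator that is not the name of its first letter, and its exit is the generator that is not the name of its last letter. By inspection of the four possible pairs of signs, such words $u_1,\ldots,u_n$ are the pieces of a plain word if and only if the exit of $u_i$ is the entry of $u_{i+1}$ for all $i<n$.

The next lemma is a reformulation of Garside's normal form; compare \cite{MaM}.

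\begin{lemm}\label{lem:nf}
Let $u$ be a plain word.
\begin{enumerate}
\item The sequence of the weights of its pieces, and the number of its negative pieces, depend only on $\ov u$.
\item The word $u$ is determined by $\ov u$ and by the positions of its negative pieces.
\item If $u$ has a negative (resp.\ positive) piece, then $\ov u$ has no positive (resp.\ negative) representative.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $u_1,\ldots,u_n$ be the pieces of $u$. Let $q_i$ be the number of negative ones among the first $i$, and put $q=q_n$. Let $p_i$ be the positive alternating word that begins with the entry of $u_i$ and whose length is the weight of $u_i$.

If $u_i$ is positive, then $p_i=u_i$. If $u_i$ is negative, then $u_i^{-1}p_i$ represents $\Delta$, so $\ov{u_i}=\ov{p_i}\Delta^{-1}$. In that case the positive word $\delta(p_i)u_i^{-1}$ also represents $\Delta$. It is therefore alternating, so $\delta(p_i)$ ends with the exit of $u_i$. Hence
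$$\ov u=\ov p\,\Delta^{-q},\qquad\text{where } p=p_1\,\delta^{q_1}(p_2)\cdots\delta^{q_{n-1}}(p_n),$$
and each displayed factor of $p$ ends with the letter that begins the next one. So these factors are the pieces of $p$, and no transformation of type $1$ applies to $p$. Thus $p$ is the only positive representative of $\ov p$, and $\ov p$ is not the product of a positive element and $\Delta$.

It follows that $p$ and $q$ are determined by $\ov u$, and that $\ov u$ has no positive representative when $q>0$. This gives (1) and, after a change of all signs for the second half, (3). The entry of $u_1$ is the first letter of $p$. Together with the weights and signs of the pieces it determines $u$, which gives (2).
\end{proof}

\begin{lemm}\label{lem:hop}
Let $u$ be a plain word in which a negative piece is adjacent to a positive piece of equal or greater weight. Then $u\gob u'$, where $u'$ is plain, and the sequence of signs of its pieces is that of $u$ with these two signs exchanged.
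\end{lemm}

\begin{proof}
Call the two pieces $u_i,u_{i+1}$, and let $\ell,\ell'$ be their lengths. The hypothesis says that $\ell+\ell'\geq m$. The word $u_iu_{i+1}$ is alternating, so we may write it as $hz$, where $h$ is a half relator and $|z|=\ell+\ell'-m<\ell$. Replace $h$ by $h^*$. The last $\ell$ letters of $h^*$ have the sign opposite to that of $z$. If $z$ is non-empty, its first letter has the same name as the last letter of $h^*$. So $z$ cancels completely.

What remains is an alternating word $u'_iu'_{i+1}$, where $u'_i$ has length $m-\ell$ and the sign of $u_{i+1}$, and $u'_{i+1}$ has length $m-\ell'$ and the sign of $u_i$. Its first and last names both differ from those of $u_iu_{i+1}$. Hence $u'_i$ has the same entry as $u_i$, and $u'_{i+1}$ has the same exit as $u_{i+1}$. So the new word is plain, with $u'_i,u'_{i+1}$ as pieces in place of $u_i,u_{i+1}$.
\end{proof}

\begin{defi}
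A word is \emph{short} if, up to exchanging $s$ and $t$, it has the form $s^it^j$ or $s^it^{\pm1}s^j$ with $i,j\in\mathbb Z$.
\end{defi}

\begin{prop}\label{prop:short}
If $x$ is short and $\ov u=\ov x$, then $u\gob x$.
\end{prop}

\begin{proof}
We first reduce to the case where $u$ is signed or plain. Suppose that $u$ is freely reduced, unsigned and not plain. After changing all signs if necessary, it has a factor $hzy^{-1}$ or $y^{-1}zh$, where $h$ is a positive half relator, $z$ is positive and $y\in S$. In the first case, $hz$ represents $\ov{\delta(z)}\Delta$. So transformations of type $1$ turn it into a word that ends with $y$, and a cancellation follows. The second case is symmetric. Each such step shortens $u$, so the reduction is achieved.

Suppose that $x$ is signed, say positive. Then $u$ is positive, by Lemma~\ref{lem:nf}(3) and because the exponent sum of a word depends only on its image. So transformations of type $1$ lead from $u$ to $x$.

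Suppose now that $x$ is unsigned. Its pieces have length at most $2$, so it is plain. By Lemma~\ref{lem:nf}(3), $u$ is not signed, so it is plain too. By Lemma~\ref{lem:nf}(1), it has the same weights as $x$ and the same number of negative pieces. Up to symmetry, $x$ is one of the following words, where $i,j\geq1$ and an exponent on a weight denotes repetition:
$$\begin{array}{lll}
x & \text{weights} & \text{negative pieces}\\[2pt]
s^it^{-j} & 1^{i},\ (m-1)^{j} & \text{the last } j\\
s^its^{-j} & 1^{i-1},\ 2,\ (m-1)^{j} & \text{the last } j\\
s^it^{-1}s^{-j} & 1^{i},\ m-2,\ (m-1)^{j-1} & \text{the last } j\\
s^it^{-1}s^{j} & 1^{i},\ m-1,\ 1^{j} & \text{the one of weight } m-1.
\end{array}$$
In the first three cases the weights are non-decreasing, since $m\geq3$. So Lemma~\ref{lem:hop} allows us to move all the negative signs of $u$ to the right-hand end. In the last case it allows us to move the single negative sign, step by step, to the position of weight $m-1$. In each case the resulting word is $x$, by Lemma~\ref{lem:nf}(2).
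\end{proof}

\begin{coro}\label{cor:single}
Let $xy$ be a non-empty freely reduced word that represents $1$, with $x$ short. Then $y$ has three consecutive letters, the middle one of which has a different name from the other two.
\end{coro}

\begin{proof}
We have $y^{-1}\gob x$ by Proposition~\ref{prop:short}, and $y^{-1}\neq x$ because $xy$ is non-empty and freely reduced. The first transformation is not of type $0$. So $y$ contains a half relator, which is an alternating word of length $m\geq3$.
\end{proof}

\begin{exam}\label{ex:stuck}
Proposition~\ref{prop:short} fails for $x=ts^2t^{-1}$. If $m=3$, this word represents the same element as $s^{-1}t^2s$. If $m=4$, it represents the same element as $s^{-1}t^{-1}s^2ts$, which is therefore not geodesic. In both cases the second word admits no transformation of type $0$ or $b$.
\end{exam}

\subsection{A lemma on planar complexes}\label{sec:planar}

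Let $K$ be a finite contractible simplicial complex embedded in the plane, some of whose edges are \emph{marked}. A vertex is \emph{interior} if its link is a circle, and is a \emph{boundary vertex} otherwise. A \emph{boundary edge} is an edge that lies in at most one triangle.

Let $\rho$ be a vertex. A path in the link of $\rho$ is \emph{small} if it has one or two vertices, or if it has three vertices and the middle one is joined to $\rho$ by a marked edge. We say that $\rho$ is \emph{free} if its whole link is a small path. We consider the following condition on $K$.
\begin{itemize}
\item[$(*)$] For every interior vertex $\rho$ and every small path $P$ in its link, the link has three consecutive vertices outside $P$, the middle one of which is joined to $\rho$ by a marked edge.
\end{itemize}

\begin{lemm}\label{lem:planar}
Assume that $K$ satisfies $(*)$. Let $\sigma$ be a boundary vertex or a boundary edge, with $K\neq\sigma$. Then $K$ has a free vertex outside $\sigma$.
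\end{lemm}

\begin{proof}
We use induction on the number of vertices. Every contractible subcomplex of $K$ satisfies $(*)$, because its interior vertices have the same links as in $K$. The result is clear if $K$ is an edge or a triangle, so we exclude these cases.

Suppose that $K$ has a cut vertex $\tau$, or is a disc with a \emph{chord} $\tau$, that is, a non-boundary edge that joins two boundary vertices. Then $K=K_1\cup K_2$, where $K_1,K_2$ are contractible and different from $\tau$, $K_1\cap K_2=\tau$ and $\sigma\subseteq K_1$. By induction $K_2$ has a free vertex outside $\tau$. This vertex is free in $K$ and lies outside $\sigma$.

Otherwise $K$ is a disc without chords. As it is not a triangle, its boundary is a full subcomplex. Hence the interior of the disc deformation retracts onto the full subcomplex $K^\circ$ spanned by the interior vertices, and so $K^\circ$ is contractible.

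Let $\beta',\beta,\beta''$ be boundary vertices that are consecutive in the link of an interior vertex $\rho$. Since there are no chords, $\beta'\beta$ and $\beta\beta''$ are boundary edges, so the link of $\beta$ is the path $\beta',\rho,\beta''$. Therefore
\begin{equation}\label{outer}
\text{$\beta$ is free if the edge $\rho\beta$ is marked.}
\end{equation}

Choose a boundary edge $e$ containing $\sigma$, and let $\zeta$ be the third vertex of the triangle that contains $e$. It is a boundary vertex of $K^\circ$. If $K^\circ=\{\zeta\}$, apply $(*)$ to the path $e$ in the link of $\zeta$. By \eqref{outer} we obtain a free vertex outside $e$.

If $K^\circ\neq\{\zeta\}$, then by induction $K^\circ$ has a free vertex $\rho\neq\zeta$. Its link in $K^\circ$ is a small path $P$, and all the other neighbours of $\rho$ are boundary vertices of $K$. By $(*)$ and \eqref{outer}, one of these is a free vertex $\beta$ of $K$ whose only interior neighbour is $\rho$. Both ends of $e$ are neighbours of $\zeta$, so $\beta\notin e$.
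\end{proof}

\subsection{The case of large type}\label{sec:pictures}

We use pictures, the duals of van Kampen diagrams; see \cite{BoP}. Let $w$ be a word and $U,V\subseteq S$. Take a closed disc whose boundary contains three disjoint segments $I,I_V,I_U$, in this cyclic order. A \emph{picture for $(w,U,V)$} consists of finitely many disjoint small discs in its interior, called \emph{nodes}, and finitely many disjoint transversely oriented \emph{arcs} labelled by elements of $S$, such that:
\begin{itemize}
\item each end of an arc lies on a node or on one of the three segments;
\item the word read around each node is a word over some pair $\{s,t\}$ that represents $1$ in $A_{\{s,t\}}$;
\item the word read along $I$ is $w$, and those read along $I_U$ and $I_V$ are words over $U$ and over $V$, respectively.
\end{itemize}
By van Kampen's lemma, such a picture exists if $\ov w\in A_UA_V$. Moreover, the word read along a simple closed curve that avoids the nodes and is transverse to the arcs represents $1$. If a modification creates a closed arc, we erase that arc and everything inside it. A picture is \emph{minimal} if it has as few nodes as possible and, subject to that, as few arcs as possible.

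\begin{lemm}\label{lem:minimal}
A minimal picture has the following properties.
\begin{enumerate}
\item The word around each node is non-empty and cyclically reduced.
\item No arc has both ends on the same node, or both on $I_U$, or both on $I_V$.
\item All arcs that join a given node to a given second node have the same label. So do all arcs that join a given node to $I_U$, and likewise to $I_V$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) A node without arcs can be erased. Two consecutive arc ends that read inverse letters can be detached from the node and joined together, which lowers the number of arcs.

(2) Such an arc cuts off a part of the picture, and the factor of the word on the node or segment that faces this part represents $1$. Erase the arc and this part. In the case of a node with generators $s,t$, the remaining word represents $1$ in $A_S$, hence in $A_{\{s,t\}}$. So we obtain a smaller picture.

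(3) If arcs with distinct labels $s,t$ join two nodes, then both nodes carry words over $\{s,t\}$, and they can be merged along one of the arcs. If such arcs join a node to $I_U$, then $s,t\in U$, and the node can be removed by pushing $I_U$ along one of the arcs and across it. In both cases the number of nodes drops. The same argument applies to $I_V$.
\end{proof}

\begin{prop}\label{prop:large}
Every Artin--Tits presentation of large type has Property~$D$.
\end{prop}

\begin{proof}
Let $\ov w\in A_UA_V$, and take a minimal picture for $(w,U,V)$, with $N$ nodes. We argue for all $U,V$ at once, by induction on $(|w|,N)$ in the lexicographic order.

If an arc has both ends on $I$, then $w$ has a factor $yzy^{-1}$, where $y$ is a letter and $\ov z=1$. By induction $z\gob\varepsilon$. So $w$ can be shortened, and the result follows by induction. We may therefore assume that there is no such arc. If $N=0$, then the letters of a prefix of $w$ are joined to $I_U$ and the remaining ones to $I_V$, so $w$ already has the required form. Assume that $N\geq1$.

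\smallskip
\emph{Step 1: a plane graph.} Shrink each node to a point, and shrink $I_U$ and $I_V$ to points $\rho_U$ and $\rho_V$. These points are the vertices of a plane graph. Its edges are the arcs that do not meet $I$, together with the boundary segment $\sigma$ between $\rho_V$ and $\rho_U$.

We may make this graph connected by adding \emph{empty} edges, which are disjoint from all arcs and from each other. Indeed, every arc has an end at a vertex. So, as long as the union of the graph and the arcs is disconnected, some complementary region in the disc is adjacent to vertices of two of its components, and we join these.

There are no loops, by Lemma~\ref{lem:minimal}(2). Next, identify the two sides of each bounded face that has only two sides, so that an edge now carries a set of parallel arcs. Finally, cut every bounded face into triangles by further empty edges. Mark the edges that carry exactly one arc. The arcs that meet $I$ lie in the unbounded face, and $\sigma$ lies on its boundary.

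By Lemma~\ref{lem:minimal}(1), the word around a node involves two generators, and their label is finite, hence Section~\ref{sec:dihedral} applies to them. By Lemma~\ref{lem:minimal}(3), each edge at a node reads a power of one generator. Consequently
\begin{equation}\label{readshort}
\parbox{0.8\textwidth}{at a node, the word read on at most two consecutive edges, or on three consecutive edges of which the middle one is marked, is short.}
\end{equation}

\emph{Step 2: Condition $(*)$.} Let $\rho$ be a vertex that does not lie on the unbounded face. It is a node, and all its arcs are carried by edges. Choose edges at $\rho$ as in \eqref{readshort}. The word around $\rho$ is $xy$, where $x$ is short and $y$ is read on the other edges. Corollary~\ref{cor:single} gives three consecutive letters of $y$, the middle one having a different name from its neighbours. The middle letter is then alone on its edge, and the other two lie on other edges. So among the edges that were not chosen there are three consecutive ones, of which the middle one is marked.

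In particular $\rho$ has a marked edge and at least three other edges. Choosing the marked edge and its two neighbours shows that $\rho$ has degree at least $6$.

Consider a simple closed edge path of length $\ell$ that encloses $n$ vertices. By Euler's formula, the triangulated disc that it bounds has $3n+2\ell-3$ edges. Counting degrees gives $6n+4\ell-6\geq6n+2\ell$, so $\ell\geq3$. Thus the graph has no loops and no multiple edges. Together with its bounded faces it forms a contractible simplicial complex $K$ in the plane, and we have shown that $K$ satisfies $(*)$.

\smallskip
\emph{Step 3: removing a node.} Since $N\geq1$, we have $K\neq\sigma$. By Lemma~\ref{lem:planar}, some node $\rho$ is a free vertex of $K$. Its link is a path, so exactly one of the angles at $\rho$ belongs to the unbounded face. All the arcs from $\rho$ to $I$ leave through this angle. So the word around $\rho$ is $xy$, where $y$ is read on the arcs that go to $I$, and $x$ is short by \eqref{readshort}. By Corollary~\ref{cor:single}, $y$ is non-empty.

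Two arcs from $\rho$ to $I$ that are consecutive within this angle cut off a part of the disc that contains no edge at $\rho$. Since $K$ is connected, this part contains no other vertex, and hence no other arc. So the two arcs end at consecutive letters of $w$. It follows that $w=w_1zw_2$, where $z$ is read on the arcs coming from $\rho$, and $z$ represents the same element of the dihedral group as the short word $x'=x^{\pm1}$.

By Proposition~\ref{prop:short}, $w\gob w_1x'w_2$, and in particular $|w_1x'w_2|\leq|w|$. Pushing $I$ across $\rho$ gives a picture for $(w_1x'w_2,U,V)$ with $N-1$ nodes. The induction hypothesis completes the proof.
\end{proof}

\section{Locally large Artin--Tits groups}

\subsection{Direct and amalgamated products}\label{sec:amalg}

\begin{lemm}\label{lem:inter}
If $(S,R)$ has Property~$D$ and $T,U,V\subseteq S$, then $A_T\cap A_UA_V=A_{T\cap U}A_{T\cap V}$.
\end{lemm}

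\begin{proof}
Apply Property~$D$ to a word over $T$, and recall that no new name can appear.
\end{proof}

\begin{lemm}\label{lem:product}
Let $S=S_1\sqcup S_2$, with $m_{s,t}=2$ for all $s\in S_1$ and $t\in S_2$. If the presentations on $S_1$ and on $S_2$ have Property~$D$, then so does $(S,R)$.
\end{lemm}

\begin{proof}
Exchanging adjacent letters with names in $S_1$ and in $S_2$ is a balanced transformation, whatever their signs. So $w\gob w_1w_2$, with $w_e$ over $S_e$ for $e=1,2$. If $\ov w\in A_UA_V$, then $\ov{w_e}\in A_{U\cap S_e}A_{V\cap S_e}$, since $A_S=A_{S_1}\times A_{S_2}$. Hence $w_e\gob u_ev_e$, with $u_e$ over $U\cap S_e$ and $v_e$ over $V\cap S_e$. Finally $u_1v_1u_2v_2\gob u_1u_2v_1v_2$.
\end{proof}

\begin{prop}\label{prop:amalg}
Assume that $m_{s_1,s_2}=\infty$, and put $S_1=S\setminus\{s_2\}$ and $S_2=S\setminus\{s_1\}$. If the presentations on $S_1$ and on $S_2$ have Property~$D$, then so does $(S,R)$.
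\end{prop}

\begin{proof}
Put $S_0=S_1\cap S_2$. For $e=0,1,2$ write $A_e=A_{S_e}$, $U_e=U\cap S_e$ and $V_e=V\cap S_e$. Then $A_S=A_1*_{A_0}A_2$. Call a product $g_1\cdots g_n$ \emph{reduced} if $n\geq2$ and its terms lie alternately in $A_1\setminus A_0$ and in $A_2\setminus A_0$. We use the normal form theorem for amalgams \cite[Chapter~IV]{LyS} in the following form. A reduced product lies in neither $A_1$ nor $A_2$. Two reduced products with the same value have the same number of terms, their first terms lie in the same coset $gA_0$, and their last terms lie in the same coset $A_0g$.

Let $g\in A_UA_V$. We can write $g=g_1\cdots g_n$ in such a way that, for some index $j$ and some $e_1,\ldots,e_n\in\{1,2\}$,
$$g_i\in A_{U_{e_i}}\ \ (i<j),\qquad g_j\in A_{U_{e_j}}A_{V_{e_j}},\qquad g_i\in A_{V_{e_i}}\ \ (i>j).$$
Take $n\geq1$ minimal, and suppose that $n\geq2$. Then $e_i\neq e_{i+1}$ for all $i$, since otherwise two terms could be merged. If some $g_i$ were in $A_0$, then by Lemma~\ref{lem:inter} it would lie in $A_{U_0}$, in $A_{U_0}A_{V_0}$ or in $A_{V_0}$, according as $i<j$, $i=j$ or $i>j$. It could then be merged with a neighbour. So the product is reduced whenever $n\geq2$.

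Now let $\ov w=g$, and write $w=w_1\cdots w_k$ with each $w_i$ over $S_1$ or over $S_2$. We use induction on $k$, for all $g\in A_UA_V$.

Suppose that $k=1$, with $w$ over $S_e$. Then $n=1$. If $e_1=e$, then $g\in A_{U_e}A_{V_e}$. Otherwise $g\in A_0$, and the same holds by Lemma~\ref{lem:inter}. So we conclude by Property~$D$ for $S_e$.

Suppose that $k\geq2$. If two consecutive factors are over the same $S_e$, we merge them. If $\ov{w_i}\in A_0$ for some $i$, then Property~$D$ transforms $w_i$ into a word over $S_0$, which we merge with a neighbour. In both cases $k$ decreases.

In the remaining case $\ov{w_1}\cdots\ov{w_k}$ is reduced, so $n=k\geq2$, and either $j>1$ or $j<n$. Assume that $j>1$; the other case is symmetric. Then $w_1$ is over $S_{e_1}$ and $\ov{w_1}\in g_1A_0\subseteq A_{U_{e_1}}A_0$. So $w_1\gob uw_0$, with $u$ over $U$ and $w_0$ over $S_0$. The word $(w_0w_2)w_3\cdots w_k$ has $k-1$ factors and represents $\ov u^{-1}g\in A_UA_V$. The induction hypothesis applies to it, and the result follows.
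\end{proof}

\subsection{Words that cannot be shortened}\label{sec:rigid}

Assume now that $S$ contains generators $s,t,r$ satisfying \eqref{triple}, and put $p=m_{s,t}$ and $q=m_{t,r}$. Let $a$ be the positive alternating word in $s,t$ of length $p-2$ that ends with $s$. Let $c\in\{s,t\}$ be the letter for which $ca$ is alternating. Define $b$ and $d$ in the same way, with $r$ and $q$ in place of $s$ and $p$. Two of the defining relations read $ats=cat$ and $btr=dbt$. So, in $A_S$,
$$tst^{-1}=a^{-1}ca\qquad\text{and}\qquad trt^{-1}=b^{-1}db.$$
Since $s$ and $r$ commute, the word
\begin{equation}\label{wk}
w_k=a^{-1}\,c^{k}\,(ab^{-1})\,d^{k}\,(ba^{-1})\,c^{-k}\,(ab^{-1})\,d^{-k}\,b
\end{equation}
represents $1$ for every $k\geq1$. Each factor in parentheses contains $sr^{-1}$ or $rs^{-1}$ at the point where its two parts meet. We call this pair of letters its \emph{switch}.

\begin{exam}
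If $p=q=3$, then $s,t,r$ generate the braid group on four strands, and $w_k=s^{-1}t^ksr^{-1}t^krs^{-1}t^{-k}sr^{-1}t^{-k}r$.
\end{exam}

We recall some standard facts about the Coxeter group $W$, the quotient of $A_S$ by the squares of the generators; see \cite[Chapters~1 and~3]{BjB}. The \emph{wall} of an edge $\{g,gx\}$ of its Cayley graph, where $x\in S$, is the reflection $gxg^{-1}$. A geodesic from $1$ to $\theta$ crosses no wall twice. The set $N(\theta)$ of the walls that it crosses depends only on $\theta$, and every path from $1$ to $\theta$ crosses them all. An element $g$ lies on a geodesic from $1$ to $\theta$ if and only if $N(g)\subseteq N(\theta)$. Finally, by Tits' theorem \cite{Tits}, a word in $S$ is geodesic in $W$ if braid relations never produce two equal adjacent letters in it, and any two geodesic words for an element are related by braid relations.

\begin{lemm}\label{lem:rigid}
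Let $i,j$ be odd integers, and let $z$ be $c^i(ab^{-1})d^j$ or $d^i(ba^{-1})c^j$. Let $z'$ be obtained from $z$ by exchanging the two letters of the switch. Then $z$ and $z'$ are the only words of length at most $|z|$ that represent $\ov z$.
\end{lemm}

\begin{proof}
By symmetry we may take $z=c^i(ab^{-1})d^j$. The image $\theta$ of $z$ in $W$ is represented by a word $XsrY$. Here $Xs=ca$ is alternating in $s,t$, of length $p-1$, and $rY$ is alternating in $r,t$, of length $q-1$. The word $X$ ends with $t$, and $Y$ begins with $t$. Since $p,q\geq3$, the only braid relation that applies to $XsrY$ or to $XrsY$ is the exchange of these letters $s$ and $r$. So these two words are geodesic, and they are the only geodesic words for $\theta$.

Let $G$ be the union of the two geodesics from $1$ to $\theta$. It is a path with one square inserted. Its first and last edges do not belong to the square, so each of them is the only edge of $G$ with its wall.

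Every word $v$ over $S$ traces a path from $1$ in the Cayley graph of $W$. For a wall $\tau$, let $\nu_\tau(v)$ be the sum of the signs of the letters of $v$ at which this path crosses $\tau$. Neither free cancellation nor a defining relation changes this number, so it depends only on $\ov v$. The path of $z$ runs $|i|$ times along the first edge of $G$, follows a geodesic, and runs $|j|$ times along the last edge. All its crossings of a given wall have the same sign. Hence $|z|=\sum_\tau|\nu_\tau(z)|$.

Let $\ov v=\ov z$ and $|v|\leq|z|$. Then the path of $v$ crosses each wall $\tau$ exactly $|\nu_\tau(z)|$ times, always with the sign of $\nu_\tau(z)$. In particular it crosses only walls of $N(\theta)$, so all its vertices lie in $G$. An edge between two vertices of $G$ lies on a geodesic from $1$ to $\theta$, so the whole path lies in $G$. It crosses each wall of $N(\theta)$ exactly once, except for the walls of the first and last edges. Therefore it runs $|i|$ times along the first edge, follows one of the two geodesics, and runs $|j|$ times along the last edge. The signs of its letters are prescribed, so $v=z$ or $v=z'$.
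\end{proof}

\begin{prop}\label{prop:negative}
Consider a set of non-increasing rules whose left-hand sides have length at most $k$, where $k$ is odd. These rules cannot transform $w_k$ into $\varepsilon$.
\end{prop}

\begin{proof}
Let $\mathcal W$ be the set of the eight words obtained from $w_k$ by exchanging the letters of some of its three switches. We show that a rule $x\to y$ transforms every word of $\mathcal W$ to which it applies into a word of $\mathcal W$.

The four powers $c^{\pm k},d^{\pm k}$ displayed in \eqref{wk} separate five other factors: the initial $a^{-1}$, the three factors in parentheses, and the final $b$. As $|x|\leq k$, an occurrence of $x$ meets at most one of these five. So it is contained in the union of one of them and the adjacent powers.

For a factor in parentheses, this union is one of the words $z,z'$ of Lemma~\ref{lem:rigid}, and the rule transforms it into $z$ or $z'$. If $x$ occurs in the initial factor $a^{-1}c^k$, we regard this factor as a suffix of $z=d^k(ba^{-1})c^k$. The rule leaves the prefix $d^kb$ of $z$ unchanged, so it does not produce $z'$. By Lemma~\ref{lem:rigid}, it changes nothing. The same holds for the final factor $d^{-k}b$, which is a prefix of $d^{-k}(ba^{-1})c^k$.

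Thus only words of $\mathcal W$ can be reached from $w_k$, and none of them is empty.
\end{proof}

\subsection{Proof of Theorems~\ref{TH3}, \ref{TH2} and~\ref{TH1}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{TH3}]
We prove by induction on $|S|$ that a locally large presentation has Property~$D$. Its restriction to any subset of $S$ is again locally large. If some label is $\infty$, we apply Proposition~\ref{prop:amalg}. If $\Gamma$ is disconnected, we apply Lemma~\ref{lem:product}. Otherwise $\Gamma$ is connected and all labels are finite. If $\Gamma$ were not complete, it would have two vertices at distance $2$, and hence three generators satisfying \eqref{triple}. So the presentation is of large type, and Proposition~\ref{prop:large} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH2}]
Theorem~\ref{TH3} with $U=V=\emptyset$ shows that (1) implies (2). The transformations of types $0$ and $b$ form a finite set of non-increasing rules, so (2) implies (3). If (1) fails, then Proposition~\ref{prop:negative}, for a large enough odd $k$, shows that any given finite set of non-increasing rules fails to empty the word $w_k$, which represents $1$. So (3) implies (1).
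\end{proof}

Theorem~\ref{TH1} follows, because a sufficiently large presentation is locally large and special transformations do not change the element that a word represents.

\end{document}
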